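\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sharpp}{\(\#\mathsf{P}\)}

\title{Counting Non-Crossing Spanning Trees is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that counting the non-crossing spanning trees of a planar point set in general position is \sharpp-complete.
\end{abstract}

\section{Introduction}

Kirchhoff's determinant formula counts the spanning trees of a graph in polynomial time. The geometric version of this problem asks for the number of spanning trees of $n$ points in the plane whose edges are line segments that do not cross. For points in convex position the answer is $\binom{3n-3}{n-1}/(2n-1)$~\cite{FN}, and no set in general position has fewer trees~\cite{GNT}. The maximum lies between $\Omega(12.52^n)$~\cite{HM} and $O(141.07^n)$~\cite{HSSSTW}. There are exponential and subexponential counting algorithms~\cite{Wet,MM}, but no polynomial one is known.

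Hardness results for non-crossing graphs have typically relied on an input that restricts the edges. It is NP-complete to decide whether a given straight-line graph contains a non-crossing spanning tree~\cite{JW}. Eppstein~\cite{Epp} proved that counting the triangulations of a polygon with holes is \sharpp-complete. He asked whether counting remains hard when the input is only a set of points, and named spanning trees among the open cases. Hardness has since been shown for counting triangulations with prescribed directional degrees~\cite{COSS} and for counting the orders in which a point set can be peeled~\cite{ASS}.

A point set in general position offers nothing to build walls from. Every segment belongs to some non-crossing spanning tree, no segment belongs to all of them, and every gadget can see every other gadget. We answer Eppstein's question for spanning trees in this setting.

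\begin{theorem}\label{thm:main}
It is \sharpp-complete to count the non-crossing spanning trees of a given set of points in general position in the plane.
\end{theorem}

The same holds for non-crossing forests (Section~\ref{sec:forests}). Our reduction starts from a graph in which some pairs of edges cross and exclude each other. We draw it so that all its edges cross one line, and add many points on a nearly flat convex chain along that line. Each edge becomes a thin wedge containing $s$ chain points. In a tree that uses both sides of a wedge, these points are isolated and contribute a fixed factor $h(s)$. In any other tree they merge with their neighbors on the chain, and their contribution is asymptotically $\rho^s$ times polynomials in $s$, for a constant $\rho$. The powers of $h(s)/\rho^s$ in the total therefore record how many wedges a tree uses. We separate these powers using the fact that $\rho$ is an algebraic number with a smaller conjugate.

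Interpolation in counting reductions goes back to Valiant~\cite{Val2}. Long chains with adjustable numbers of points are the lenses of~\cite{Epp}, where the desired configurations dominate the count; ours need not. Limits of gadget families are also computed by interpolation in~\cite{ASS}. Our estimates use standard singularity analysis~\cite{FS}.

\section{Preliminaries}

\subsection{Counting complexity}

Points are in \emph{general position} if no three are collinear. Their coordinates are integers or rationals written in binary. Counting non-crossing spanning trees is in \sharpp, because a tree can be guessed and checked in polynomial time. We prove hardness under polynomial-time Turing reductions, starting from the \sharpp-complete problem of counting the perfect matchings of a graph~\cite{Val1}.

\subsection{Forests on a convex chain}

Let $t_n$ be the number of non-crossing spanning trees on $n$ points in convex position. Then $t_n\le(27/4)^n$ and $\sum_{n\ge1} t_ny^n=yB(y)$, where $B=1+yB^3$~\cite{FN}. A \emph{rooted forest} is a non-crossing forest on points in convex position, with one root chosen in each component. Let $f_n$ count the rooted forests on $n$ points, and put
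\[
F(z)=\sum_{n\ge0}f_nz^n,\qquad y(z)=zF(z),\qquad \Phi(y)=1+\sum_{n\ge1}nt_ny^n .
\]
Splitting a forest at the points of its first component gives $F=\Phi(y)$, so $y=z\Phi(y)$. Define integers $h(s)$ by
\[
\sum_{s\ge0}h(s)z^s=F(z)\,B(y(z))^2 .
\]

\begin{lemma}\label{lem:rho}
There are constants $\rho>1$, $c_0>0$ and $y_1<4/27$ with the following properties.
\begin{enumerate}
\item[(a)] The function $y(z)$ is analytic, with $|y|\le y_1$, on the slit disk $\Omega=\{|z|<e^{2c_0}/\rho\}\setminus[1/\rho,\infty)$.
\item[(b)] The function $y(e^{-\omega^2}/\rho)$, defined for small $\omega$ with positive real part, extends analytically to a neighborhood of $\omega=0$, where it is bounded by $y_1$.
\item[(c)] Both $f_n$ and $h(n)$ are $\Theta(\rho^nn^{-3/2})$.
\item[(d)] The number $\rho$ is algebraic, and has a conjugate $\rho'$ with $|\rho'|<\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
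Substitute $y=u/(1+u)^3$ with $0<u<1/2$, so that $B=1+u$. Then
\[
\frac{\Phi(y)}{y}=\psi(u)=\frac{(1+u)(1+u-4u^2-2u^3)}{u(1-2u)} .
\]
This tends to infinity at both ends of the interval. It therefore attains its minimum $\rho\approx9.58$ at some $u_0$, corresponding to a point $y_0<4/27$. The series $\Phi$ has positive coefficients. By the singular inversion theorem~\cite[Theorem VI.6]{FS}, $1/\rho$ is the only singularity of $y$ on its circle of convergence, and near it $y$ is a convergent power series in $\sqrt{1-\rho z}$, with constant term $y_0$ and negative linear term. This gives (a) and (b). The functions $\Phi$ and $\Phi B^2$ are analytic at $y_0$ with positive derivatives, which gives (c).

The numerator of $\psi'$ is $8u^5+6u^4-12u^3+u^2+4u-1$. It is irreducible, since modulo $5$ it has no factor of degree one or two. It changes sign on $(-1,-1/2)$, so $u_0$ has a conjugate $u'$ there. On that interval the denominator of $\psi$ has absolute value at least $1$, and the two factors of its numerator have absolute values at most $1/2$ and $2$. Thus $\rho'=\psi(u')$ has $|\rho'|\le1$.
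\end{proof}

\section{Switch networks}

\subsection{Counting solutions}

\begin{definition}
A \emph{switch network} is a plane bipartite multigraph whose vertices are \emph{terminals} and \emph{switches}, with every switch of degree four. A switch has two \emph{options}, each joining the terminals at the ends of two opposite edges of the switch. Every option has one of six labels. A \emph{solution} is a set of options, at most one from each switch, that forms a spanning tree on the terminals. Its \emph{profile} lists the number of its options with each label.
\end{definition}

\begin{lemma}\label{lem:network}
It is \sharpp-hard to count the solutions of each profile in a switch network. This holds even when we are given two solutions that differ only in which option they take at one switch.
\end{lemma}

\begin{proof}
For an edge-weighted multigraph in which some pairs of edges are declared incompatible, define the \emph{value} to be the sum, over spanning trees containing no incompatible pair, of the product of their edge weights.

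Let $X$ be a graph with $2k$ vertices, none isolated. Build a multigraph on $V(X)$ and a new vertex $r$. For each vertex $v$ of $X$ and each edge $e$ at $v$, add two edges from $v$ to $r$, with weights $1$ and $-1$. The two edges of weight $1$ that come from the same $e$ are incompatible. A spanning tree chooses one edge at each $v$, and the weights at $v$ sum to zero. In the inclusion--exclusion formula over incompatible pairs, a set of pairs therefore contributes only if it covers each $v$ exactly once. So the value is $(-1)^k$ times the number of perfect matchings of $X$.

Draw the edges as short segments, with the incompatible pairs crossing and all others disjoint. Replace each vertex by a tree of new edges, called wires, that connects the ends of its segments and avoids their interiors. We can do this with polynomially many crossings between wires. Subdivide so that each crossing lies in its own small disk and involves two wires with four distinct endpoints in that disk. Give each wire weight $W$. If there are $\ell$ wires, the coefficient of $W^\ell$ in the new value is the old value.

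Now replace each crossing pair of wires $ac,bd$ by a new vertex joined to $a,b,c,d$ with weight $4W$, together with the edges $ab,bc,cd,da$ with weight $-W$. Eliminating the new vertex from the Laplacian matrix (the classical star--mesh transformation) multiplies its determinant by $16W$ and puts weight $W$ on all six pairs, four of which cancel. So the replacement multiplies the weighted sum of spanning trees by $16W$. This is an identity in the weights of all other edges, so it remains true after discarding the monomials that contain an incompatible pair.

Only incompatible pairs now cross. Make each such crossing a switch. Replace each other edge $uv$ by a switch with two consecutive edges to $u$ and two to $v$. Both its options join $u$ to $v$; give one the weight of $uv$ and the other weight $0$. Label the options by their weights $1,-1,W,4W,-W,0$. The profile counts determine the value, and hence the number of perfect matchings. Finally, the uncrossed edges form a connected spanning subgraph. Any spanning tree of it gives a solution, and changing one option gives a second solution.
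\end{proof}

\subsection{Drawing a network across a line}

We represent each switch by a copy of the following \emph{model core}. Its ten vertices are
\[
\begin{gathered}
p_1,p_4=(\mp4,1),\qquad p_2,p_3=(\mp1,3),\qquad d_2,d_3=(\mp2,-1),\\
a_1,a_4=(\mp4,-12),\qquad b_1,b_4=(\mp2,-9),
\end{gathered}
\]
where the first vertex of each pair has negative abscissa. It has six \emph{fixed} edges $p_1a_1$, $p_1b_1$, $p_2d_2$, $p_3d_3$, $p_4b_4$, $p_4a_4$, a \emph{left option} $p_3b_1$, and a \emph{right option} $p_2b_4$. The only crossing is between the options, at $(0,-1)$. The convex hull is a hexagon, two of whose sides are the \emph{walls} $p_1a_1$ and $p_4a_4$. We perturb the model slightly, once and for all, so that its vertices have distinct heights and it satisfies D4 below.

\begin{lemma}\label{lem:drawing}
Given a switch network and a sufficiently small $\mu>0$, we can construct in polynomial time a straight-line graph $H$ with the following properties.
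\begin{description}
\item[D1.] Each edge $e$ has one endpoint above the $x$-axis and one below. We call its point on the axis its \emph{center}.
\item[D2.] Each edge is fixed or is an option. The fixed edges form a spanning forest with one tree for each terminal, and each option joins the trees of its two terminals. The only crossings are between the two options of a switch, below the axis.
\item[D3.] Each switch has a \emph{core}, an arbitrarily small perturbation of the model scaled by $\mu/100$ horizontally and $1/100$ vertically and translated along the axis. All other vertices and centers are at horizontal distance at least $1/10$ from it. All coordinates are polynomially bounded, independently of $\mu$.
\item[D4.] No three vertices are collinear. The center of $e$ lies on no line through two vertices, other than the line of $e$. If edges $pq$ and $\hat pq$ share their lower endpoint $q$, then the line through $q$ parallel to $p\hat p$ contains no center and no other vertex.
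\end{description}
\end{lemma}

\begin{proof}
Take a polygonal drawing of the network and pass an $x$-monotone curve through all its vertices. Subdivide the edges where the curve crosses them, and regard the curve as the axis. This gives vertices on the axis joined by non-crossing arcs above and below it. Call the terminals and subdivision vertices \emph{nodes}. By rerouting edges near each switch, using $O(1)$ more nodes, we may assume that its four arcs lie above the axis and lead to the two nearest vertices on each side, and that these are nodes. Place the vertices at consecutive integers.

Replace node $i$ by a lower point $(i,-10^{-4})$ and an upper point $(i+\frac1{10},10^{-4})$, joined by a fixed edge. Replace an upper arc between nodes $i<j$ by two fixed edges from their lower points to the apex $(\frac{i+j}2+\frac15,(j-i)^2)$. Replace a lower arc by two fixed edges from their upper points to $(\frac{i+j}2+\frac15,-(j-i)^2)$. These edges have slopes exceeding $1$ in absolute value, and longer arcs give steeper edges, so they do not cross.

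For a switch at $i$, place a core there and add fixed edges from $p_2,p_1,p_4,p_3$ to the lower points of nodes $i-2,i-1,i+1,i+2$ respectively. These edges pass above the upper points of those nodes and below the other upper arcs, and the lower arcs pass below the core. This gives D1--D3.

Property D4 says that polynomially many nonzero polynomials of bounded degree do not vanish. We achieve it by perturbing the coordinates one at a time, choosing each from a fine grid. The perturbation is small enough to preserve the signs of those polynomials that involve a single core.
\end{proof}

From now on $m$ is the number of edges of $H$. We identify a solution with the spanning tree of $H$ formed by its options and all fixed edges.

\section{Reduction to counting spanning trees}

\subsection{From drawings to point sets}

The construction has an integer parameter $K$ and, for each edge $e$ of $H$, an integer $s_e$ with $1\le s_e\le K/2$. We write $s$ for the vector of these integers. We also use small numbers $\eta,\delta,\varepsilon$, chosen in this order, with $\eta\ll1/K$, $K\delta\ll\eta$ and $\varepsilon\ll\delta$. Let $e=pq$, with $p$ above the axis, and let $x_e$ be the abscissa of its center.

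The \emph{site} of $e$ consists of $2K$ points on the parabola $Y=-\varepsilon X^2$, with abscissas $x_e+(j+\frac12)\delta$ for $-K\le j<K$. The points of all sites form the \emph{chain}. The \emph{twin} $q'$ for $e$ is the point at the height of $(1-\eta)q+\eta p$ on the line through $p$ and $(x_e\pm s_e\delta,0)$. The sign is fixed for each edge, by the same rule in every core, and the twins of walls lie outside their cores. The segments $pq$ and $pq'$ form the \emph{wedge} of $e$. It contains $s_e$ chain points.

The vertices of $H$ and the twins are the \emph{ordinary points}. Our point set consists of these and the chain. An edge is \emph{ordinary} if it joins two ordinary points, a \emph{chord} if it joins two chain points, and otherwise an upper or lower \emph{leg}, according to the side of the axis containing its ordinary endpoint.

\begin{lemma}\label{lem:orient}
We can choose $\eta,\delta,\varepsilon$ with polynomially many bits so that the points are in general position, and so that the only lines through two ordinary points that pass through the site of $e=pq$ are $pq$ and $pq'$. The orientations of triples of ordinary points, and the sides on which all other such lines pass the sites, do not depend on $K$ or $s$. Every ordinary point other than $p,q,q'$ is at distance $\Omega(\eta)$ from the line $pq$.
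\end{lemma}

\begin{proof}
The implied constants here depend on $H$. The line $qq'$ makes an angle between $\Omega(\delta/\eta)$ and $O(K\delta/\eta)$ with $e$. The line through the twins for $pq$ and $\hat pq$ is close to the line through $q$ parallel to $p\hat p$. Every other line through two ordinary points is close to a line through two vertices of $H$. Hence the orientations are determined by the signs in D4 and the chosen sides of the twins. The last claim also follows from D4.

By D4, a line other than $pq$ and $pq'$ can come near the site of $e$ only if it is $qq'$ or joins $p$ to another twin of $q$. These lines miss the center by $\Omega(\delta/\eta)$ and $\Omega(\eta)$, both much more than the width $2K\delta$ of the site. The lines $pq$ and $pq'$ pass between consecutive chain points. Triples with two or three chain points are not collinear when $\varepsilon$ is small and positive. Each requirement concerns the signs of polynomially many polynomials of bounded degree, so polynomially many bits suffice.
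\end{proof}

Fix a non-crossing set $G$ of ordinary edges. Cut each site wherever an edge of $G$ passes through it, and call the resulting runs of points \emph{parts}. For small $\varepsilon$, the crossings obey two rules.
\begin{description}
\item[C1.] Two chords cross when their endpoints interleave. A chord crosses an ordinary edge or a lower leg when that edge meets the chain strictly between the endpoints of the chord. A chord never crosses an upper leg.
\item[C2.] Crossings among legs and edges of $G$ are the same as when $\varepsilon=0$. They depend only on the ordinary endpoints, the parts containing the chain endpoints, and the order of the chain endpoints. Two legs from one part, on the same side, cross when their ordinary endpoints appear in the opposite order to their chain endpoints.
\end{description}
To check C2, note that the only orientations that can change as a point $w$ moves within a part are those of $(w,p,q)$ and $(w,p,q')$. They arise in testing $wp$ against an edge at $q$ or $q'$, or in testing $wq$ or $wq'$ against an edge at $p$. By the last claim of Lemma~\ref{lem:orient}, such an edge stays away from the leg unless it is $pq$ or $pq'$. If it is one of these and belongs to $G$, it cuts the site.

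\subsection{Counting within a wedge}

A wedge is \emph{closed} in a tree if both its segments are edges of the tree. For $A\subseteq E(H)$, delete the chain points inside the wedges of $A$. Let $Z_A(K,s)$ count the non-crossing spanning trees of the remaining points whose closed wedges are exactly those of $A$. Every part now has size $K$, $2K$, or $K\pm s_e$. By C1 and C2, the count depends on $K$ and $s$ only through these sizes. We use the same rules to define $Z_A(K,0)$.

\begin{lemma}\label{lem:wedge}
The number of non-crossing spanning trees of our point set is
\[
Z(K,s)=\sum_{A\subseteq E(H)}Z_A(K,s)\prod_{e\in A}h(s_e).
\]
\end{lemma}

\begin{proof}
Suppose that the wedge of $e=pq$ is closed. An edge can enter the triangle $pqq'$ only through the side $qq'$, and must then end at $p$ or at a chain point inside. Its other endpoint would be within $O(K\delta)$ of the line $pq$, which Lemma~\ref{lem:orient} excludes. So the $s_e$ points inside form a forest, each of whose components has exactly one leg, to $p$, $q$ or $q'$. This forest can be chosen independently of the rest of the tree.

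Suppose it has $j$ lower legs. No chord passes over the chain point of such a leg, so its component splits into a tree on the left and a tree on the right. Each of these, with the rooted forests in its gaps, has generating function $B(y)$. Adding the point itself and the rooted forest that follows the component gives
\[
U=zB(y)^2F=yB(y)^2,\qquad\text{and}\qquad 1/(1-U)=B(y).
\]
The lower legs can be distributed between $q$ and $q'$ in $j+1$ ways. The generating function is therefore $F\sum_j(j+1)U^j=FB(y)^2$.
\end{proof}

\subsection{The weight of a solution}

\begin{lemma}\label{lem:weight}
For each $K$ there are $w,\kappa>0$ such that every solution $A$ with $r$ right options has $Z_A(K,0)=w\kappa^r$. This number is at least $f_K^{2m}$.
\end{lemma}

\begin{proof}
The wedges of $A$ do not cross, and they connect all points except the chain and the twins of the unchosen options. Call these remaining points \emph{free}. To complete the tree, we choose a forest on the free points and join each component by one edge to a point that is not free.

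Let $C$ be the convex hull of a core. We claim that added edges at free points in $C$ stay in $C$, and that other added edges avoid the interior of $C$. Use the coordinates of the model. A segment from a free point in $C$ that leaves through a side other than a wall has a direction bounded away from horizontal. In the actual coordinates it is within $O(\mu)$ of vertical, so for small $\mu$ it reaches no further point, by D3.

An outside point in the site of a wall faces only that wall. Any other free point outside $C$ is at distance $\Omega(1/\mu)$ in the model coordinates, so a segment from it to $C$ is nearly horizontal. Say it comes from the left. If it enters the interior of $C$ above $p_1$, it crosses $p_2d_2$ or $p_3d_3$ before reaching any point. If it enters below $a_1$, it crosses $p_4a_4$. Otherwise it crosses $p_1a_1$. This proves the claim.

The options lie inside the cores. So the count is the product of an outside factor, independent of $A$, and one factor for each core. The points of every core have the same orientations, so the factor for a core depends only on whether $A$ takes its left option, its right option, or neither. All solutions have the same number of options, which gives the formula.

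For the lower bound, join each free twin $q'$ to its vertex $q$. On each half of each site, choose a rooted forest and join its roots to the upper endpoint of the edge of that site. These edges do not cross, because edges of $H$ do not cross above the axis.
\end{proof}

\subsection{Global counting}

We next describe $Z_A$ for arbitrary $A$. Fix the set $G$ of ordinary edges. When discussing legs we may take $\varepsilon=0$, by C2.

The \emph{obstacles} for a chain point $w$ are the edges of $G$ and the legs whose chain endpoints are to the left of $w$. The \emph{upper default} of $w$ is the leftmost, in angular order around $w$, of the ordinary points above the axis that are visible from $w$ among these obstacles. Its lower default is defined symmetrically.

\begin{lemma}\label{lem:default}
Defaults exist. A leg to a default crosses no other leg, and adding or removing it changes no default. Each part has at most one non-default leg to each ordinary point.
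\end{lemma}

\begin{proof}
We treat the upper side. Suppose that $X$ is above the axis, $v$ is an ordinary point above the axis, and no obstacle crosses $wX$ or $Xv$. Among the ordinary points in the triangle $wXv$, take the one whose direction from $w$ is closest to that of $X$. It is visible from $w$, since an obstacle hiding it would end in the triangle at a point with a closer direction.

Look from $w$ toward any ordinary point above the axis. If the view is blocked, apply this observation with $X$ the first point on an obstacle and $v$ an endpoint of that obstacle above the axis. Thus $w$ has a default $d$.

Suppose a segment $w'v$, with $w'$ to the right of $w$, crosses no obstacle for $w$ but crosses $wd$ at $X$. Then $v$ is to the left of the ray $wd$, and the observation gives a visible point to the left of $d$, a contradiction. So $wd$ crosses no later leg, and no segment from a later chain point to its default. It crosses no earlier leg by definition.

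Finally, if $w$ has a leg to $v$, then by C2 this leg hides every point to the left of $v$ from the later points in the same part. Any later leg from that part to $v$ is therefore a default leg.
\end{proof}

For $k\ge1$ and $r\ge0$, define
\[
T_k\langle y_1,\dots,y_r\rangle=\sum t_{k+n_1+\dots+n_r}\,y_1^{n_1}\cdots y_r^{n_r},\qquad
F\langle z_1,\dots,z_r\rangle=\sum f_{n_1+\dots+n_r}\,z_1^{n_1}\cdots z_r^{n_r},
\]
with sums over all $n_i\ge0$. Give part $i$ a variable $z_i$, and write $y_i=y(z_i)$.

\begin{lemma}\label{lem:form}
$Z_A(K,s)$ is a sum of at most $2^{m^{O(1)}}$ terms of the form $[z_1^{n_1}\cdots z_\nu^{n_\nu}]\,Q$, where $n_1,\dots,n_\nu$ are the sizes of the parts for some $G$. Each $Q$ is independent of $K$ and $s$, and is a product of factors
\[
z_i,\qquad B(y_i),\qquad T_k\langle y_{i_1},\dots,y_{i_r}\rangle,\qquad F\langle z_{i_1},\dots,z_{i_r}\rangle .
\]
The number of factors and all values of $k$ and $r$ are $m^{O(1)}$.
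\end{lemma}

\begin{proof}
Consider the components of the forest formed by the chords. Call one \emph{plain} if it has exactly one leg and that leg goes to a default, and \emph{special} otherwise. There are $O(m)$ ordinary points, so by acyclicity the components with several legs have $O(m)$ legs in total. By Lemma~\ref{lem:default}, there are $O(m^2)$ non-default legs. \emph{Mark} the chain endpoints of all legs of special components. The marks and the boundaries between parts divide the chain into $O(m^2)$ intervals.

Suppose that an interval, in part $i$, contains lower legs of plain components. No chord passes over these legs, so no special component has a point between the first and the last of them. Contract this stretch to one new mark with a lower leg, and call its component special. As in Lemma~\ref{lem:wedge}, the contracted material is counted by $1/(1-U(z_i))=B(y_i)$. Refine the intervals at the new marks. Every remaining plain component has an upper leg, and Lemma~\ref{lem:default} allows that leg to start at any of its points.

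Split each special component at its marks with lower legs, including such a mark in both pieces. Call the vertex set of each piece a \emph{block}. By C1, the chords of a block may form any non-crossing tree on its points. Call the points of a block within one interval a \emph{run}. No other block has a point between two points of a run: it would be nested inside the interval, and so could not contain a mark.

The \emph{skeleton} of the tree consists of $G$, the left-to-right list of marks, runs and part boundaries, the legs at each mark, and the grouping of marks and runs into blocks. It also records which marks are new. It can be written in $m^{O(1)}$ bits. By C1, C2 and Lemma~\ref{lem:default}, the skeleton determines all defaults, all crossings that do not involve plain components, and the connections among the ordinary points. So the trees with a given skeleton are obtained by the following independent choices.

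Each mark in part $i$ contributes $z_i$, and each new mark also contributes $B(y_i)$. The first point of a run contributes $z_i$. Each further point, with the rooted forest just before it, contributes $y_i$. Summing over the lengths of its runs and over its trees, a block with $k$ marks and $r$ runs then contributes $T_{k+r}\langle y_{i_1},\dots,y_{i_r}\rangle$.

All other points lie in the spaces between consecutive items of the list. Put two spaces in the same \emph{region} if no block, lower leg, or edge of $G$ separates them. The plain components in a region form an arbitrary rooted forest on its points, which are in convex position. A region whose spaces lie in parts $i_1,\dots,i_r$ thus contributes $F\langle z_{i_1},\dots,z_{i_r}\rangle$.
\end{proof}

\subsection{Expanding the count}

Let $N_A=2Km-\sum_{e\in A}s_e$ be the number of chain points counted by $Z_A$.

\begin{lemma}\label{lem:expand}
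There are a polynomial $R=R(m)$ and a constant $c>0$ with the following property. For each sufficiently large $K_0$ and each $A$, there is a function $\Psi_A(\tau,s)$, analytic for $|\tau|\le\tau_0=cK_0^{-1/4}$, such that whenever $K\ge K_0$ and all $s_e$ lie in $[0,S]$ with $S\le K_0/2$,
\[
\left|K^{-R/2}\rho^{-N_A}Z_A(K,s)-\Psi_A(K^{-1/2},s)\right|\le K^Re^{-\sqrt{K_0}/2}.
\]
Moreover $|\Psi_A|\le K_0^Re^{RS}$, and the coefficient of $\tau^j$ in $\Psi_A$ is a polynomial in $s$ of degree at most $j$.
\end{lemma}

\begin{proof}
It suffices to treat one term of Lemma~\ref{lem:form}, and to increase $R$ afterwards. When all $|y_i|\le y_1$, the factors $B$ and $T_k$ are analytic and bounded by $2^{O(k+r)}$. For the other factors we have
\begin{equation}\label{eq:cauchy}
F\langle z_1,\dots,z_r\rangle=\frac1{2\pi i}\oint\frac{F(x)\,x^{r-1}\,dx}{(x-z_1)\cdots(x-z_r)},
\end{equation}
along a contour in $\Omega$ enclosing the $z_j$, as can be checked for each power of $x$. So $Q$ is analytic on $\Omega^\nu$. It is bounded by $K^{m^{O(1)}}$ at points whose distance from the boundary is at least a constant times $1/K$.

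Extract the coefficient by Cauchy's formula. For each variable put $z_i=e^{-\zeta_i/K}/\rho$, and let $\zeta_i$ follow the curve of points at distance $1$ from the negative real axis, as far as real part $-c_0K$. Close the contour along the circle $|z_i|=e^{c_0}/\rho$. Let $\Lambda=\sqrt{K_0}$, and let $\Gamma$ be the portion of the curve with real part at least $-\Lambda$. Since $K/2\le n_i\le2K$, we have $|(\rho z_i)^{-n_i}|\le e^2$ everywhere, and $|(\rho z_i)^{-n_i}|\le e^{-\Lambda/2}$ off $\Gamma$. Restricting every variable to $\Gamma$ therefore causes an error of the stated size.

Put $\tau=K^{-1/2}$, and write $n_i=\beta_iK+\sigma_i$, where $\beta_i\in\{1,2\}$ and $\sigma_i$ is $0$ or $\pm s_e$. With a suitable orientation of $\Gamma$, what remains is $\rho^{N_A}$ times
\[
\frac{\tau^{2\nu}}{(2\pi i)^\nu}\int_{\Gamma^\nu}Q\,\prod_ie^{(\beta_i+\sigma_i\tau^2)\zeta_i}\,d\zeta_i .
\]
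Now let $\tau$ be complex, with $|\tau|\le\tau_0$ and $c$ small. By Lemma~\ref{lem:rho}(b), $y_i$ is an analytic function of $\tau\sqrt{\zeta_i}$, bounded by $y_1$. In~\eqref{eq:cauchy} put $x=e^{-\tau^2\xi}/\rho$, with $\xi$ on the closed curve at distance $1/2$ from $\Gamma$. Then $F(x)$ is analytic in $\tau$, and each $x-z_j$ is $\tau^2$ times an analytic function bounded away from zero. Hence $\tau^{2r}F\langle z_1,\dots,z_r\rangle$ is analytic in $\tau$ and bounded by $2^{O(r)}\Lambda$.

Multiplying the integral by $\tau^R$, for a large enough polynomial $R$, gives an analytic function with the stated bound. It depends on $s$ only through the factors $e^{\sigma_i\tau^2\zeta_i}$, which proves the last claim.
\end{proof}

Put $g(s)=h(s)/\rho^s$ for a positive integer $s$. This sequence is bounded, by Lemma~\ref{lem:rho}(c). The next lemma lets us tell its powers apart.

\begin{lemma}\label{lem:invert}
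Given $m$ and $J$, we can find a set $\Sigma$ of $(m+1)(J+1)$ positive integers, of size polynomial in $m$ and $J$, such that the matrix
\[
\bigl(s^kg(s)^a\bigr)_{s\in\Sigma;\ 0\le a\le m,\ 0\le k\le J}
\]
is invertible. The entries of its inverse have magnitude at most $2^{(mJ)^{O(1)}}$ and are computable in polynomial time.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the windows $\{iL,\dots,iL+J\}$ for $1\le i\le m+1$, where $L>2J$. The entries lie in $\mathbb{Q}(\rho)$, so invertibility is unchanged when we replace $\rho$ by its conjugate $\rho'$. After this replacement, $|g(s)|=\Theta(\theta^ss^{-3/2})$ with $\theta=\rho/|\rho'|>1$.

Expand the determinant along the $m+1$ blocks of columns with a common value of $a$. A term assigns a value $a(s)$ to each row, using each value $J+1$ times. It equals $\pm\prod_sg(s)^{a(s)}$ times a product of nonzero integer Vandermonde determinants. So its magnitude is $\theta^{\sum a(s)s}$, up to a factor $L^{\pm(mJ)^{O(1)}}$.

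The exponent is largest when window $i$ receives the value $i-1$. Any other assignment has two rows in different windows whose values are out of order, and swapping them increases the exponent by at least $L-J$. There are at most $|\Sigma|!$ terms. Hence, for a large enough polynomial $L$, one term outweighs all the others together.

The remaining claims hold because the entries have polynomial bit length in a fixed number field.
\end{proof}

\subsection{Completing the reduction}

Divide the edges of $H$ into at most $13$ classes, and give all edges of class $\gamma$ the same parameter $s_\gamma$. The \emph{type} of $A\subseteq E(H)$ is the vector $a$ listing its number $a_\gamma$ of edges in each class. Let $Y_a(K)$ be the sum of $Z_A(K,0)$ over the sets $A$ of type $a$.

\begin{lemma}\label{lem:extract}
Given $b$, and an oracle for counting non-crossing spanning trees in general position, we can compute every $Y_a(K_0)$ to within $2^{-b}f_{K_0}^{2m}$ in time polynomial in $b$ and the size of $H$. Here $K_0$ depends only on $m$ and $b$.
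\end{lemma}

\begin{proof}
Let $J=5(2R+5m+b+3)$. Take $\Sigma$ from Lemma~\ref{lem:invert}, and let $S=\max\Sigma$. Let $D$ be a polynomial in $m$ and $b$, chosen below, and put $K_0=D^{20}$ and $\tau_1=K_0^{-1/2}$. Then $\tau_1/\tau_0\le K_0^{-1/5}$. Define
\[
\Psi(\tau,s)=\sum_A\Psi_A(\tau,s)\prod_{e\in A}g(s_e).
\]

For every vector $s$ with entries in $\Sigma$, and for $i=1,\dots,D$, ask the oracle for $Z(i^2K_0,s)$. There are polynomially many queries. By Lemmas~\ref{lem:wedge} and~\ref{lem:expand}, each answer gives $\Psi(\tau_1/i,s)$, with error at most $2^{O(m)}(D^2K_0)^Re^{-\sqrt{K_0}/2}$.

By Cauchy's estimates, truncating the Taylor series of $\Psi$ to degree less than $D$ changes these values by at most $2^{O(m)}K_0^{R-D/5}e^{RS}$. Lagrange interpolation at the nodes $1,\frac12,\dots,\frac1D$ magnifies errors by at most $(2D^2)^D\le K_0^{3D/20}$. So for each $j\le J$ we obtain the number $\tau_1^j[\tau^j]\Psi(\tau,s)$ with error at most
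\begin{equation}\label{eq:error}
2^{O(m)}K_0^{R-D/20}e^{RS}.
\end{equation}

By Lemma~\ref{lem:expand}, this number equals
\[
\sum_aP_{a,j}(s)\prod_\gamma g(s_\gamma)^{a_\gamma},\qquad\text{where}\qquad
P_{a,j}(s)=\tau_1^j[\tau^j]\sum_{A\text{ of type }a}\Psi_A(\tau,s)
\]
is a polynomial of degree at most $J$. Applying the inverse matrix of Lemma~\ref{lem:invert} in each variable $s_\gamma$ recovers the coefficients of these polynomials, and in particular $P_{a,j}(0)$. This magnifies the error by a factor $2^{(mJ)^{O(1)}}$ that does not depend on $D$.

The sum $\sum_{j\le J}P_{a,j}(0)$ approximates $K_0^{-R/2}\rho^{-2K_0m}Y_a(K_0)$. Since $f_{K_0}\ge\rho^{K_0}/K_0^2$ for large $K_0$, it suffices to make the error less than $2^{-b}K_0^{-R/2-4m}$. There are three contributions.
\begin{itemize}
\item The omitted terms $j>J$ total at most $2^{m+1}K_0^{R-J/5}$, by the bound of Lemma~\ref{lem:expand} at $s=0$. This is less than a quarter of the allowance, by the choice of $J$.
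\item The error of Lemma~\ref{lem:expand} itself totals at most $2^mK_0^Re^{-\sqrt{K_0}/2}$.
\item The error~\eqref{eq:error} is magnified by a factor independent of $D$.
\end{itemize}
The numbers $R$, $J$ and $S$ were fixed before $D$. A sufficiently large polynomial $D$ therefore makes the last two contributions small enough. All arithmetic can be done exactly in $\mathbb{Q}(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a switch network with two solutions $A_0,A_1$ as in Lemma~\ref{lem:network}, and draw it by Lemma~\ref{lem:drawing}. We apply Lemma~\ref{lem:extract} three times, with $b=10m$. The numbers $Z_A(K_0,0)$ are the same in all three applications.

First use two classes, the edges in $A_0$ and the other edges. Only one set has the type of $A_0$, so we obtain $Z_{A_0}(K_0,0)$, with relative error at most $2^{-b}$ by Lemma~\ref{lem:weight}. Do the same for $A_1$. The two solutions differ by one in their numbers of right options, so their weights determine $\kappa$ and $w$. We then know each $w\kappa^r$ with relative error $O(m2^{-b})$.

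Now use one class for the fixed edges, and twelve for the options, according to their labels and whether they are left or right. Consider a type $a$ that includes all fixed edges and has $|V(H)|-1$ edges in total, of which $r$ are right options. A set $A$ of this type has $Z_A=0$ unless it is acyclic and non-crossing, that is, unless it is a solution. By Lemma~\ref{lem:weight}, the number of solutions of type $a$ is $Y_a(K_0)/(w\kappa^r)$. This is an integer at most $2^m$, so we recover it exactly by rounding. Adding these numbers gives the number of solutions of each profile, which is \sharpp-hard to compute by Lemma~\ref{lem:network}.
\end{proof}

\subsection{Forests}\label{sec:forests}

\begin{theorem}
It is \sharpp-complete to count the non-crossing forests on a given set of points in general position.
\end{theorem}

\begin{proof}
Use the same construction. A component of chain points, or of free points, may now have no edge to the rest. In Lemma~\ref{lem:form} we treat such a component as plain. Thus $f_n$ should count forests with at most one root in each component. This adds $yB(y)$ to $\Phi$ and $1+u$ to $\psi$. The arguments of this section are otherwise unchanged, and only Lemma~\ref{lem:rho}(d) needs to be checked again.

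The numerator of $\psi'$ becomes $8u^5+10u^4-16u^3+2u^2+4u-1$. Up to sign, its reversal is $v^5-4v^4-2v^3+16v^2-10v-8$. The $2$-adic Newton polygon of the reversal has a segment of length four and slope $-1/4$, and a segment of length one and slope $-2$. So it can factor over $\mathbb{Q}$ only if $4$ or $-4$ is a root, and neither is. The numerator again changes sign on $(-1,-1/2)$, where now $|\psi|\le3/2<\rho$.
\end{proof}

\section{Conclusions and open problems}

Counting non-crossing spanning trees and forests is \sharpp-complete for points in general position. Our reduction needs exact counts, because the trees that encode the hard instance may be a tiny fraction of the total. It says nothing about approximation. Can the non-crossing spanning trees of a point set be counted approximately, or sampled almost uniformly, in polynomial time?

Our coordinates have polynomially many bits but may have exponential magnitude, and the reduction makes many queries. We do not know whether the problem stays hard on a grid of polynomial size, or under reductions that make a single query.

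The method uses two facts about trees: the form of their generating functions along a convex chain, and a growth constant with a conjugate of smaller modulus. It would be useful to know which other classes of non-crossing graphs have these properties. Is there a dichotomy, for instance among the classes defined by constraints on vertex degrees, that decides which counting problems are hard in general position?

\end{document}
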